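\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PBD}{\mathcal{P}_{\overline{\mathcal{BD}}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Frequent hypercyclicity of adjoint multipliers on the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
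Let $\phi$ be a non-constant multiplier of the Dirichlet space $\Dir$. Costakis and Parissis asked when $M_\phi^*$ is frequently hypercyclic. If $\phi$ maps the disc into itself, we prove that $M_\phi^*$ has a frequently hypercyclic vector with orbit bounded in quadratic mean if and only if the closures of the spaces $(\phi-\lambda)\Dir$, $|\lambda|=1$, have trivial intersection. In particular, chaos implies frequent hypercyclicity for these operators. If $\phi$ is boundedly valent, or if $|\phi'(z)|=O(\log\frac{e}{1-|z|})$, we answer the question with no restriction on the orbit: frequent hypercyclicity, reiterative hypercyclicity and chaos each hold exactly when the range of $\phi$ meets the unit circle. This fails once the logarithm is raised to any power greater than one.
\end{abstract}

KEYWORDS: \emph{frequently hypercyclic operator, Dirichlet space, Bergman backward shift, upper Banach density, Clark measure}

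\section{Introduction}

Adjoints of multiplication operators are among the basic examples of linear dynamics. On the Hardy and Bergman spaces their behaviour is decided by a single condition, found by Godefroy and Shapiro \cite{GS}: the range of the symbol has to meet the unit circle. On these spaces, and for non-constant symbols, recurrence, hypercyclicity and frequent hypercyclicity all coincide \cite[Proposition 6.1]{CP}.

The Dirichlet space is different, because the powers of a multiplier of modulus less than one may be unbounded. The adjoint of multiplication by $z$ is a copy of the Bergman backward shift, which is hypercyclic but not frequently hypercyclic \cite{BG}. Bourdon and Shapiro \cite{BS} found many more hypercyclic examples whose symbols omit the circle. Costakis and Parissis \cite[Section 7]{CP} then asked for a characterization of several dynamical properties of adjoint multipliers on this space, frequent hypercyclicity among them. As far as we know, no frequently hypercyclic or chaotic example with a symbol omitting the circle has been given.

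We show that such examples exist, and we determine on the logarithmic scale how rough their symbols must be. We also characterize all self-maps of the disc for which there is a frequently hypercyclic vector with orbit bounded in quadratic mean.

\subsection{Preliminaries and main results}

Let $T$ be an operator on a separable complex Banach space $X$, and put $N(x,U)=\{n\geq 0: T^nx\in U\}$. A vector $x$ is \emph{hypercyclic} if $N(x,U)\neq\emptyset$ for every non-empty open set $U$. It is \emph{frequently hypercyclic} if all these sets have positive lower density, and \emph{reiteratively hypercyclic} if they all have positive upper Banach density. The same adjectives are applied to $T$ when such a vector exists. A hypercyclic operator with dense periodic vectors is \emph{chaotic}. Following Puig \cite{Pu}, we say that $T$ has \emph{property $\PBD$} if for each non-empty open set $U$ some set $N(x,U)$ has positive upper Banach density. Chaotic operators and reiteratively hypercyclic operators clearly have this property.

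We write $\D$ for the unit disc, $\T$ for the unit circle, $dA$ for normalized area measure and $m$ for normalized arc length. The letter $C$ denotes a constant that may change from line to line. The \emph{Dirichlet space} $\Dir$ consists of the holomorphic functions $f=\sum a_kz^k$ on $\D$ with
\[
\norm{f}^2=|f(0)|^2+\int_\D|f'|^2\,dA=\sum_{k\geq0}\max(k,1)|a_k|^2<\infty .
\]
A holomorphic function $\phi$ is a \emph{multiplier} if $\phi\Dir\subseteq\Dir$. This happens if and only if $\phi$ is bounded and $\int_\D|f\phi'|^2dA\leq C\norm{f}^2$ for all $f\in\Dir$. Hence the reciprocal of a multiplier that is bounded away from zero is a multiplier.

From now on $X$ is the dual space of $\Dir$, so that
\begin{equation}\label{dualnorm}
\norm{x}^2=\sum_{k\geq0}\frac{|x(z^k)|^2}{\max(k,1)},\qquad x\in X.
\end{equation}
For a multiplier $\phi$ we define $T_\phi$ on $X$ by $(T_\phi x)(f)=x(\phi f)$. The Riesz map conjugates $T_\phi$ to the Hilbert space adjoint $M_\phi^*$, so the two have the same dynamics. The map $x\mapsto\sum x(z^k)z^k$ identifies $X$ with the Bergman space and $T_z$ with the backward shift. The operators $T_\phi$ are exactly those that commute with this shift \cite{BS}.

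The known sufficient condition is the following.

\begin{theorem}[\cite{GS}, \cite{BG}]\label{known}
If $\phi$ is a non-constant multiplier and $\phi(\D)\cap\T\neq\emptyset$, then $T_\phi$ is chaotic and frequently hypercyclic.
\end{theorem}

To state our first result we need a growth condition on orbits.

\begin{definition}
A vector $x$ is \emph{tempered} for $T$ if
\[
\norm{x}_*:=\sup_{N\geq1}\Big(\frac1N\sum_{n=0}^{N-1}\norm{T^nx}^2\Big)^{1/2}<\infty .
\]
\end{definition}

For example, almost every vector for an invariant Gaussian measure is tempered, by Birkhoff's ergodic theorem.

\begin{theorem}\label{main}
Let $\phi$ be a non-constant multiplier with $\phi(\D)\subseteq\D$. The following are equivalent:

i) $T_\phi$ has a tempered frequently hypercyclic vector;

ii) for each non-empty open set $U\subseteq X$ there is a tempered vector $x$ such that $N(x,U)$ has positive upper density;

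iii) $\displaystyle\bigcap_{\lambda\in\T}\overline{(\phi-\lambda)\Dir}=\{0\}$.
\end{theorem}

Let $\E$ be the linear span of the eigenvectors of $T_\phi$ with eigenvalues in $\T$. The annihilator of $\ker(T_\phi-\lambda)$ in $\Dir$ is $\overline{(\phi-\lambda)\Dir}$, so iii) says that $\E$ is dense. Periodic vectors belong to $\E$, and therefore Theorems \ref{known} and \ref{main} give:

\begin{corollary}\label{chaos}
If $\phi(\D)\cap\D\neq\emptyset$ and $T_\phi$ is chaotic, then $T_\phi$ is frequently hypercyclic.
\end{corollary}

For general Hilbert space operators this implication is false, by a theorem of Menet \cite{Me}. The usual route from eigenvectors to frequent hypercyclicity \cite{BG} needs uncountably many eigenvalues, which Theorem \ref{main} does not.

Next we give a test for iii). Let $\phi^*$ denote the radial limit of $\phi$. Bourdon and Shapiro \cite{BS} proved that $T_\phi$ is hypercyclic when $|\phi^*|=1$ on a set of positive measure. Frequent hypercyclicity holds if, in addition, $|\phi|$ approaches $1$ slowly enough there.

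\begin{theorem}\label{radial}
Let $\phi$ be a multiplier with $\phi(\D)\subseteq\D$. Suppose that
\begin{equation}\label{test}
|\phi^*(\zeta)|=1\qquad\text{and}\qquad\int_0^1\frac{dr}{1-|\phi(r\zeta)|}<\infty
\end{equation}
for all $\zeta$ in a set of positive measure. Then $T_\phi$ has a tempered frequently hypercyclic vector, and $T_{\mu\phi}$ is chaotic for almost every $\mu\in\T$.
\end{theorem}

For regular symbols we have a characterization that does not mention tempered vectors.

\begin{theorem}\label{regular}
Let $\phi$ be a non-constant multiplier that is boundedly valent or satisfies
\begin{equation}\label{log}
|\phi'(z)|\leq C\log\frac{e}{1-|z|},\qquad z\in\D .
\end{equation}
The following are equivalent:

i) $T_\phi$ is frequently hypercyclic;

ii) $T_\phi$ is reiteratively hypercyclic;

iii) $T_\phi$ is chaotic;

iv) $T_\phi$ has property $\PBD$;

v) $\phi(\D)\cap\T\neq\emptyset$.
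\end{theorem}

This covers all univalent multipliers, all Lipschitz symbols and all symbols in the Zygmund class. The exponent of the logarithm is best possible.

\begin{theorem}\label{sharp}
For every $\beta>1$ there is a multiplier $\phi$ with $\phi(\D)\subseteq\D$ and
\begin{equation}\label{logbeta}
|\phi'(z)|\leq C\Big(\log\frac{e}{1-|z|}\Big)^{\beta},\qquad z\in\D,
\end{equation}
such that $T_\phi$ is chaotic and frequently hypercyclic.
\end{theorem}

These results fall short of a characterization for arbitrary symbols and arbitrary orbits in two respects. We have not removed the word ``tempered'' from Theorem \ref{main}, and we have no analogue of that theorem for $|\phi|>1$. Both gaps concern only symbols that are not boundedly valent and violate \eqref{log}.

\section{Symbols that map the disc into itself}

Throughout this section $\phi$ is a multiplier with $\phi(\D)\subseteq\D$, and $T=T_\phi$.

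\subsection{Slow modulation of eigenvectors}

The orbit of a unimodular eigenvector has constant norm. We show that, up to an error tending to zero, it can be multiplied by a slowly varying factor and remain an orbit. This will let us switch eigenvectors on and off.

\begin{lemma}\label{calculus}
Let $G$ be holomorphic on $\D$ with bounded derivative, extended continuously to $\overline\D$. Then $G\circ\phi$ is a multiplier. If $Tu=\lambda u$ with $\lambda\in\T$, then $T_{G\circ\phi}u=G(\lambda)u$.
\end{lemma}

\begin{proof}
The Fej\'er means $P_j$ of $G$ converge to $G$ uniformly on $\overline\D$, and $\norm{P_j'}_\infty\leq\norm{G'}_\infty$. For $f\in\Dir$, the functions $(P_j\circ\phi)f$ are therefore bounded in $\Dir$ and converge pointwise to $(G\circ\phi)f$. So the limit lies in $\Dir$ and the convergence is weak. Now let $j\to\infty$ in $u((P_j\circ\phi)f)=P_j(\lambda)u(f)$.
\end{proof}

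\begin{lemma}\label{modulation}
Let $u\in\E$, let $b$ be a bounded holomorphic function on $\D$, and put
\[
\gamma(j)=j\int_0^1s^{j-1}b(s)\,ds,\qquad j\geq1 .
\]
There are vectors $v_M\in X$ and numbers $\eta_j$ decreasing to $0$ such that
\begin{equation}\label{mod}
\Big\|T^nv_M-\frac{n}{n+M}\,\gamma(n+M)\,T^nu\Big\|\leq\eta_{n+M},\qquad n\geq0,\ M\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may assume that $Tu=\lambda u$ with $\lambda\in\T$. The left side of \eqref{mod} is unchanged when $\phi$ is replaced by $\bar\lambda\phi$, so we may assume that $\lambda=1$. Choose $g\in\Dir$ with
\[
u(f)=f(0)\overline{g(0)}+\int_\D f'\,\overline{g'}\,dA,\qquad f\in\Dir,
\]
and define $v_M\in X$ by
\[
v_M(f)=\int_\D f'\,\phi^M\,(b\circ\phi)\,\overline{g'}\,dA .
\]
Fix $n$ and $M$, and let $G(w)=n\int_0^ws^{n+M-1}b(s)\,ds$. This function has bounded derivative, and integration along a radius gives
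\begin{equation}\label{G}
|G(w)|\leq\norm{b}_\infty|w|^{n+M},\qquad G(1)=\frac{n}{n+M}\,\gamma(n+M).
\end{equation}
Put $h=\phi^{n+M}(b\circ\phi)-G\circ\phi$. For $f\in\Dir$ the product rule gives
\[
(\phi^nf)'\,\phi^M\,(b\circ\phi)=\big((G\circ\phi)f\big)'+hf' .
\]
Integrating against $\overline{g'}$, we obtain
\[
(T^nv_M)(f)=u\big((G\circ\phi)f\big)-G(\phi(0))f(0)\overline{g(0)}+\int_\D hf'\,\overline{g'}\,dA .
\]
The first term is $G(1)u(f)$ by Lemma \ref{calculus}. By \eqref{G} we have $|h|\leq2\norm{b}_\infty|\phi|^{n+M}$. The Cauchy--Schwarz inequality now gives \eqref{mod} with
\[
\eta_j=\norm{b}_\infty\Big(|\phi(0)|^j|g(0)|+2\Big(\int_\D|\phi|^{2j}|g'|^2\,dA\Big)^{1/2}\Big).
\]
Since $|\phi|<1$ on $\D$, these numbers decrease to $0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{switch}
Let $u\in\E$ and $\eps>0$. There are a vector $v\in X$ and a continuous $2\pi$-periodic function $c$ such that
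\[
\norm{v}_*<\eps,\qquad c(0)=1,\qquad \lim_{n\to\infty}\norm{T^nv-c(\log n)T^nu}=0 .
\]
\end{lemma}

\begin{proof}
The number $S=\sup_n\norm{T^nu}$ is finite. For an integer $K\geq1$ let
\[
c(t)=\frac1K\sum_{k=0}^{K-1}e^{ikt},\qquad b(w)=\frac1K\sum_{k=0}^{K-1}\frac{(1-w)^{-ik}}{\Gamma(1-ik)} .
\]
The function $b$ is bounded on $\D$, because $\arg(1-w)$ is. Euler's beta integral and Stirling's formula give
\begin{equation}\label{gamma}
\gamma(j)=\frac1K\sum_{k=0}^{K-1}\frac{\Gamma(j+1)}{\Gamma(j+1-ik)}=c(\log j)+o(1),\qquad j\to\infty .
\end{equation}
For real $d$ we have $\frac1L\sum_{j=1}^Lj^{id}=L^{id}/(1+id)+o(1)$, by comparison with an integral. Hence
\[
\limsup_{L\to\infty}\frac1L\sum_{j=1}^L|\gamma(j)|^2\leq\frac1{K^2}\sum_{k,l=0}^{K-1}\frac1{|1+i(k-l)|}\leq\frac{3+2\log K}{K}.
\]
So we can fix first $K$ and then $M$ in such a way that $\eta_M<\eps/2$ and
\[
\frac{S^2}{L}\sum_{j=1}^L|\gamma(j)|^2\leq\frac{\eps^2}{4}\qquad\text{for all }L\geq M .
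\]
Let $v=v_M$. The required limit follows from \eqref{mod} and \eqref{gamma}. For $0\leq n<N$ we have $\big(\frac{n}{n+M}\big)^2\leq\frac{N}{N+M}$, and thus
\[
\frac1N\sum_{n=0}^{N-1}\Big\|\frac{n}{n+M}\gamma(n+M)T^nu\Big\|^2\leq\frac{S^2}{N+M}\sum_{j=1}^{N+M}|\gamma(j)|^2\leq\frac{\eps^2}4 .
\]
By \eqref{mod} and Minkowski's inequality, $\norm{v}_*\leq\eps/2+\eta_M<\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It is clear that i) implies ii).

\medskip
\textbf{iii) implies i).} We add up vectors whose orbits are small most of the time, as in the criteria of Grivaux, Matheron and Menet \cite{GMM}. Since $\E$ is dense, there are $y_k\in\E$ and $r_k>0$, $k\geq1$, such that every non-empty open set contains one of the balls $B(y_k,2r_k)$. Put $y_0=0$ and $u_k=y_k-y_{k-1}$.

We choose vectors $v_k$ and numbers $\delta_k>0$ by induction. At step $k$, Lemma \ref{switch} applied to $u_k$ gives $v_k$ and $c_k$ with
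\begin{equation}\label{small}
\norm{v_k}_*\leq2^{-k}\min\big\{1,\ r_1\sqrt{\delta_1},\dots,r_{k-1}\sqrt{\delta_{k-1}}\big\}.
\end{equation}
Put $x_k=v_1+\dots+v_k$, and let $\delta_k$ be the lower density of $N(x_k,B(y_k,r_k))$.

We check that $\delta_k>0$. We have
\[
T^nx_k=\sum_{j=1}^kc_j(\log n)T^nu_j+o(1),\qquad \sum_{j=1}^kc_j(0)u_j=y_k .
\]
Let $\Lambda\subset\T$ be the finite set of eigenvalues that occur in $u_1,\dots,u_k$. If $\theta>0$ is small enough, then $T^nx_k\in B(y_k,r_k)$ for all large $n$ such that
\[
\max_{\lambda\in\Lambda}|\lambda^n-1|<\theta\qquad\text{and}\qquad n\in\bigcup_{l\geq0}\,[e^{2\pi l},e^{2\pi l+\theta}] .
\]
The first condition defines a set with bounded gaps. For large $l$, the number of its elements in the $l$-th interval is therefore at least a fixed positive multiple of $e^{2\pi l}$. This gives $\delta_k>0$.

Since $\norm{v_k}\leq\norm{v_k}_*$, the series $x=\sum_kv_k$ converges in $X$. The function $\norm{\cdot}_*$ is a supremum of continuous seminorms, so \eqref{small} gives $\norm{x}_*\leq1$ and $\norm{x-x_k}_*\leq r_k\sqrt{\delta_k}/2$. By Chebyshev's inequality, the set of $n$ with $\norm{T^n(x-x_k)}\geq r_k$ has upper density at most $\delta_k/4$. Thus $N(x,B(y_k,2r_k))$ has lower density at least $3\delta_k/4$ for every $k$, which proves i).

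\medskip
\textbf{ii) implies iii).} This is a variant of the covariance argument of Flytzanis \cite{Fl}; see also \cite{BG}. Suppose that $f\neq0$ belongs to $\overline{(\phi-\lambda)\Dir}$ for every $\lambda\in\T$. Apply ii) to $U=\{y\in X:|y(f)|>1\}$. We get a tempered vector $x$ and $\delta>0$ such that $|N(x,U)\cap[0,N)|\geq\delta N$ for infinitely many $N$. Take a non-principal ultrafilter $p$ on $\N$ that contains the set of these $N$, and define
\[
Q(g,h)=p\text{-}\lim_N\frac1N\sum_{n=0}^{N-1}\Big(1-\frac nN\Big)x(\phi^ng)\,\overline{x(\phi^nh)},\qquad g,h\in\Dir .
\]
This is a positive semidefinite form with three properties.
\begin{itemize}
\item $Q(f,f)\geq\delta^2/2$, by the choice of $p$.
\item $\sum_kQ(f_k,f_k)\leq\norm{x}_*^2$ for an orthonormal basis $(f_k)$ of $\Dir$, by Bessel's inequality applied to each finite partial sum.
\item $Q(\phi g,\phi h)=Q(g,h)$. Indeed, if $a_n=x(\phi^ng)\overline{x(\phi^nh)}$, the two $N$-th averages differ by $N^{-2}\sum_{n=1}^Na_n-a_0/N$. This is $O(1/N)$ because $x$ is tempered.
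\end{itemize}
Let $H$ be the Hilbert space obtained from $(\Dir,Q)$ by taking the quotient by the null vectors and completing. The canonical map $J:\Dir\to H$ is Hilbert--Schmidt, $Jf\neq0$, and there is an isometry $V$ of $H$ with $VJg=J(\phi g)$. After enlarging $H$ we may assume that $V$ is unitary.

Let $\eps>0$. By compactness of $\T$ there is $R>0$ such that, for each $\lambda\in\T$, some $g_\lambda\in\Dir$ satisfies $\norm{g_\lambda}\leq R$ and $\norm{f-(\phi-\lambda)g_\lambda}<\eps$. Partition $\T$ into finitely many arcs of diameter at most $\eps/R$. Let $\lambda_j$ be a point of the $j$-th arc, and let $P_j$ be the corresponding spectral projection of $V$. Then
\[
P_jJf=P_jJ\big(f-(\phi-\lambda_j)g_{\lambda_j}\big)+(V-\lambda_j)P_jJg_{\lambda_j},
\]
so $\norm{P_jJf}\leq2\eps\norm{P_jJ}_{HS}$. Squaring and summing over $j$ gives $\norm{Jf}\leq2\eps\norm{J}_{HS}$. As $\eps$ is arbitrary, $Jf=0$, a contradiction. \qed

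\subsection{Proof of Theorem \ref{radial}}

For $\lambda\in\T$, the \emph{Aleksandrov--Clark measure} $\sigma_\lambda$ is the positive measure on $\T$ whose Poisson integral is
\[
P[\sigma_\lambda](z)=\frac{1-|\phi(z)|^2}{|\lambda-\phi(z)|^2}.
\]
In particular $P[\sigma_\lambda]\leq2/(1-|\phi|)$. We use the following standard facts \cite[Chapter 9]{CMR}.
\begin{itemize}
\item[(a)] The absolutely continuous part of $\sigma_\lambda$ has density $(1-|\phi^*|^2)/|\lambda-\phi^*|^2$, and the singular part is carried by $\{\phi^*=\lambda\}$.
\item[(b)] (Aleksandrov's disintegration theorem.) If $h$ is a bounded Borel function on $\T$, then $\lambda\mapsto\int h\,d\sigma_\lambda$ is measurable and $\iint h\,d\sigma_\lambda\,dm(\lambda)=\int h\,dm$.
\end{itemize}
Choose a compact set $E\subset\T$ with $0<m(E)<1$ on which $|\phi^*|=1$ and the integral in \eqref{test} is at most some constant $L$. Let $\nu_\lambda$ be the restriction of $\sigma_\lambda$ to $E$. By (a), it is carried by $\{\phi^*=\lambda\}$.

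\medskip
\textbf{Fact 1:} The formula $e_\lambda(f)=\int f\,d\nu_\lambda$, for polynomials $f$, defines a bounded family $(e_\lambda)_{\lambda\in\T}$ in $X$, and $Te_\lambda=\lambda e_\lambda$.

Indeed, by Tonelli's theorem,
\begin{align*}
\sum_{k\in\Z}\frac{|\widehat{\nu_\lambda}(k)|^2}{|k|+1}
&=\int_0^1\sum_{k\in\Z}r^{|k|}|\widehat{\nu_\lambda}(k)|^2\,dr
=\int_E\int_0^1P[\nu_\lambda](r\zeta)\,dr\,d\sigma_\lambda(\zeta)\\
&\leq2L\,\sigma_\lambda(\T)\leq\frac{4L}{1-|\phi(0)|}.
\end{align*}
Together with \eqref{dualnorm}, this proves the first assertion. For $F\in\Dir$, the dilates $F(r\,\cdot)$ converge to $F$ in $\Dir$, so $e_\lambda(F)=\lim_{r\to1}\int F(r\zeta)\,d\nu_\lambda(\zeta)$. Take $F=\phi f$ with $f$ a polynomial. Bounded convergence gives $e_\lambda(\phi f)=\lambda e_\lambda(f)$, and Fact 1 follows.

By (b), the map $\lambda\mapsto e_\lambda$ is weakly measurable, hence Bochner integrable. Its integral $e=\int e_\lambda\,dm(\lambda)$ is the functional $e(f)=\int_Ef^*\,dm$.

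\medskip
\textbf{Fact 2:} The only closed $T_z$-invariant subspace that contains $e$ is $X$.

Indeed, suppose that $f\in\Dir$ and $e(z^kf)=0$ for all $k\geq0$. Then $1_Ef^*$ belongs to the Hardy space $H^2$. It vanishes on a set of positive measure, so it is zero. Thus $f^*=0$ almost everywhere on $E$, and $f=0$. Fact 2 now follows from the Hahn--Banach theorem.

\medskip
Every eigenspace of $T$ is $T_z$-invariant, and $e\in\overline\E$. By Fact 2, $\E$ is dense, and Theorem \ref{main} gives a tempered frequently hypercyclic vector. The same applies to $\mu\phi$ for every $\mu\in\T$.

It remains to find periodic vectors. Put
\[
R_N(\mu)=\frac1N\sum_{\omega^N=1}e_{\bar\mu\omega},\qquad\mu\in\T .
\]
This vector is periodic for $T_{\mu\phi}=\mu T$. Taking such Riemann sums is a contraction on $L^1(\T;X)$, and the sums of a continuous function converge uniformly to its integral. Hence $R_N\to e$ in $L^1(\T;X)$, and a subsequence converges almost everywhere. For almost every $\mu$, the closure of the periodic vectors of $T_{\mu\phi}$ is thus a $T_z$-invariant subspace containing $e$. By Fact 2 it equals $X$. \qed

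\begin{remark}\label{rem}
(a) Removing a null set of $\lambda$ does not change the integral $e$. So the eigenvectors with eigenvalues in any subset of $\T$ of full measure span a dense subspace. On a Hilbert space this implies that $T_\phi$ is even hereditarily frequently hypercyclic \cite[Theorem 3.1]{BGMM}.

(b) If $E$ is chosen inside $\{\phi^*\in I\}$ for an arc $I$, then $e_\lambda=0$ for $\lambda\notin I$. In this case the eigenvectors with eigenvalues in $I$ already span a dense subspace.
\end{remark}

\subsection{Examples}

\subsubsection{A chaotic and frequently hypercyclic operator}

\textbf{Proof of Theorem \ref{sharp}.}
Fix a smooth function $\chi\geq0$ on the line, supported in $[-1,1]$ and not identically zero. For $0<\eps\leq1$ put $\rho_\eps(e^{i\theta})=\chi(\theta/\eps)$, $|\theta|\leq\pi$, and
\[
h_\eps(z)=\widehat{\rho_\eps}(0)+2\sum_{k\geq1}\widehat{\rho_\eps}(k)z^k .
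\]
Then $\operatorname{Re}h_\eps$ is the Poisson integral of $\rho_\eps$, and $|\widehat{\rho_\eps}(k)|\leq C\eps(1+\eps|k|)^{-3}$. With constants independent of $\eps$, we get
\begin{equation}\label{h}
|h_\eps|\leq C,\qquad|h_\eps'|\leq C/\eps,\qquad\operatorname{Re}h_\eps(z)\geq C^{-1}\eps(1-|z|),
\end{equation}
where the last estimate is Harnack's inequality. Let $\eps_j=j^{-2}$ and $N_j=2^{2^j}$, and define
\[
F(z)=\sum_{j\geq1}\frac{\eps_j2^{\beta j}}{N_j}\,h_{\eps_j}(z^{N_j}),\qquad\phi_0=e^{-F}.
\]
The series converges uniformly on $\overline\D$, and $\phi_0(\D)\subseteq\D$. The set of $\zeta\in\T$ with $\rho_{\eps_j}(\zeta^{N_j})\neq0$ has measure at most $\eps_j/\pi$. Hence $|\phi_0|=1$ on a subset of $\T$ of measure at least $1-\pi/6>0$.

Let $z\in\D$ with $t=1-|z|\leq1/4$, and choose $J\geq1$ with $N_{J+1}^{-1}<t\leq N_J^{-1}$. For $j\geq J+2$ we have $|z|^{N_j-1}\leq e^{-N_{j-1}/2}$, since $N_j=N_{j-1}^2$. By \eqref{h},
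\[
|\phi_0'(z)|\leq|F'(z)|\leq C\sum_{j\geq1}2^{\beta j}|z|^{N_j-1}\leq C2^{\beta J}\leq C\Big(\log\frac et\Big)^\beta .
\]
So $\phi_0$ satisfies \eqref{logbeta}. It is a multiplier, because
\[
\int_\D|f\phi_0'|^2\,dA\leq C\norm{f}_{H^2}^2\int_0^1\Big(\log\frac et\Big)^{2\beta}dt\leq C\norm{f}^2 .
\]

For the same $z$ we have $1-|z|^{N_J}\geq N_Jt/2$. All terms of $F$ have positive real part, and we keep only the $J$-th. As $F$ is bounded, \eqref{h} gives
\[
1-|\phi_0(z)|\geq C^{-1}\operatorname{Re}F(z)\geq C^{-1}J^{-4}2^{\beta J}t .
\]
Since $\log(N_{J+1}/N_J)=2^J\log2$, it follows that for every $\zeta\in\T$
\[
\int_0^1\frac{dr}{1-|\phi_0(r\zeta)|}\leq C+C\sum_{J\geq1}J^42^{(1-\beta)J}<\infty .
\]
By Theorem \ref{radial}, the symbol $\phi=\mu\phi_0$ has the required properties for almost every $\mu\in\T$. \qed

\subsubsection{An example with countably many unimodular eigenvalues}

Theorem \ref{main} also applies to operators that lie outside the scope of Theorem \ref{radial} and of the Gaussian method of \cite{BG}.

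\begin{proposition}
There is a multiplier $\phi$ with $\phi(\D)\subseteq\D$ such that $T_\phi$ is frequently hypercyclic, $|\phi^*|<1$ almost everywhere, and the spectrum of $T_\phi$ meets $\T$ in a countable set.
\end{proposition}

\begin{proof}
Let $\phi_0$ be as above. Take a point $\lambda_0$ in the support of the measure $I\mapsto m(\{\zeta\in\T:\phi_0(\zeta)\in I\})$ on $\T$, and let $I_n$ be open arcs shrinking to $\lambda_0$. Fix a dense sequence $(y_j)$ in $X$. By Remark \ref{rem}(b), there is a finite set $K_n\subset I_n$ such that $y_1,\dots,y_n$ lie within $1/n$ of the span of the spaces $\ker(T_{\phi_0}-\lambda)$, $\lambda\in K_n$. The set $K=\{\lambda_0\}\cup\bigcup_nK_n$ is compact and countable. The eigenvectors of $T_{\phi_0}$ with eigenvalues in $K$ span a dense subspace.

Let $\rho\geq0$ be a smooth function on $\T$ with zero set $K$. Let $h$ be holomorphic on $\D$ with real part the Poisson integral of $\rho$, and put $G=e^{-h}$. Then $G'$ is bounded, $|G|=1$ on $K$, and $|G|<1$ on the rest of $\overline\D$. Let $\phi=G\circ\phi_0$. By Lemma \ref{calculus}, the unimodular eigenvectors of $T_\phi$ span a dense subspace, so $T_\phi$ is frequently hypercyclic by Theorem \ref{main}.

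Each level set of $\phi_0$ on $\T$ is null, so $|\phi^*|<1$ almost everywhere. If $\lambda\in\T\setminus G(K)$, then $\phi-\lambda$ is bounded away from zero, and $T_\phi-\lambda$ is invertible.
\end{proof}

\section{A characterization for regular symbols}

We prove Theorem \ref{regular} by finding an open set that no orbit visits with positive upper Banach density. Put
\[
w_n=\frac1{(n+1)\log(n+e)},\qquad n\geq0 .
\]
This sequence is decreasing, and $\sum_nw_n=\infty$.

\begin{lemma}\label{bessel}
Let $\phi$ be a multiplier with $\phi(\D)\subseteq\D$ that is boundedly valent or satisfies \eqref{log}. There is a constant $C_0$ such that
\[
\sum_{n\geq0}w_n|y(\phi^n)|^2\leq C_0\norm{y}^2,\qquad y\in X .
\]
\end{lemma}

\begin{proof}
It suffices to show that every polynomial $P=\sum a_nz^n$ satisfies
\begin{equation}\label{comp}
\norm{P\circ\phi}^2\leq C_0\sum_n|a_n|^2/w_n .
\end{equation}
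The lemma then follows by applying $y$ to $P\circ\phi$, with $a_n=w_n\overline{y(\phi^n)}$ for $n\leq N$, and letting $N\to\infty$.

We have $|P(\phi(0))|\leq C\norm{P}_{H^2}$. If $\phi$ is boundedly valent, a change of variables gives $\int_\D|(P\circ\phi)'|^2dA\leq C\sum n|a_n|^2$, and \eqref{comp} follows.

Suppose that \eqref{log} holds. For $0<t<1$ write $P=P_t+Q_t$, where $P_t$ collects the terms with $w_n\geq t$. By Littlewood's subordination theorem, composition with $\phi$ is bounded on $H^2$ \cite{Sh}. Also, for $g\in H^2$, the quadratic mean of $g'$ on the circle of radius $1-t$ is at most $\nor{g}_{H^2}/t$, because $k(1-t)^{k-1}\leq1/t$ for all $k$. We apply the first fact to $P_t'$, and both facts to $Q_t$. This gives
\[
\int_\T\big|(P\circ\phi)'((1-t)\zeta)\big|^2dm(\zeta)\leq C\Big(\log\frac et\Big)^2\norm{P_t'}_{H^2}^2+\frac C{t^2}\norm{Q_t}_{H^2}^2 .
\]
Integrating in $t$, we find
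\[
\int_\D|(P\circ\phi)'|^2dA\leq C\sum_n|a_n|^2\Big(n^2\int_0^{w_n}\Big(\log\frac et\Big)^2dt+\int_{w_n}^1\frac{dt}{t^2}\Big).
\]
The expression in parentheses is at most $5n^2w_n(\log(e/w_n))^2+1/w_n\leq C/w_n$. This proves \eqref{comp}.
\end{proof}

The next lemma counts differences of return times. The method comes from the theory of weighted shifts: see Bayart and Ruzsa \cite{BR}, B\`es, Menet, Peris and Puig \cite{BMPP}, and an argument of Menet recorded in \cite{Pu}. Consider the open set
\[
U_0=\{y\in X:\norm{y}<2,\ |y(1)|>1\},
\]
which contains the functional $f\mapsto\frac32f(0)$.

\begin{lemma}\label{count}
Let $\phi$ and $C_0$ be as in Lemma \ref{bessel}. For all $x\in X$ and $N\geq1$,
\[
\frac{|\{0\leq n<N:T_\phi^nx\in U_0\}|}{N}\leq\frac{16\,C_0}{w_0+\dots+w_{N-1}} .
\]
\end{lemma}

\begin{proof}
Let $A$ be the set on the left, and write $|A|=\delta N$. We may assume that $\delta>0$. Let $q_d$ be the number of pairs $(a,n)\in A^2$ with $n-a=d$. For $a\in A$, Lemma \ref{bessel} applied to $y=T_\phi^ax$ gives $\sum_{n\in A,\,n\geq a}w_{n-a}\leq4C_0$. Summing over $a$, we get
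\begin{equation}\label{upper}
\sum_{d=0}^{N-1}q_dw_d\leq4C_0|A| .
\end{equation}

Let $1\leq L\leq N$, and cut $[0,N)$ into at most $2N/L$ intervals $I$ of length at most $L$. By the Cauchy--Schwarz inequality,
\[
\sum_{d=0}^{L-1}q_d\geq\frac12\sum_I|A\cap I|^2\geq\frac{\delta|A|L}{4}.
\]
Since $(w_d)$ is decreasing, summation by parts shows that the left side of \eqref{upper} is at least $\frac14\delta|A|\sum_{d<N}w_d$. The lemma follows.
\end{proof}

\textbf{Proof of Theorem \ref{regular}.}
By Theorem \ref{known}, v) implies i) and iii). By the definitions, i) implies ii), and each of ii) and iii) implies iv).

Suppose that v) fails. As $\phi(\D)$ is connected, either $|\phi|<1$ on $\D$ or $|\phi|>1$ on $\D$. In the first case, the bound of Lemma \ref{count} tends to zero and is uniform in $x$. Hence $N(x,U_0)$ has upper Banach density zero for every $x$, and iv) fails.

In the second case, $\psi=1/\phi$ is a multiplier that satisfies the hypotheses of Lemma \ref{bessel}, and $T_\psi=T_\phi^{-1}$. Any $N$ consecutive points of a $T_\phi$-orbit, read backwards, are consecutive points of a $T_\psi$-orbit. So Lemma \ref{count}, applied to $\psi$, shows again that iv) fails. \qed

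\begin{question}
Let $\phi$ be a multiplier with $\phi(\D)\subseteq\D$ such that $T_\phi$ has property $\PBD$. Must $T_\phi$ be frequently hypercyclic? By Corollary \ref{chaos}, the answer is positive when $T_\phi$ is chaotic.
\end{question}

\begin{thebibliography}{99}

\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.

\bibitem{BGMM} F. Bayart, S. Grivaux, \'E. Matheron and Q. Menet, \emph{Hereditarily frequently hypercyclic operators and disjoint frequent hypercyclicity}, arXiv:2409.07103.

\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems 35 (2015), 691--709.

\bibitem{BMPP} J. B\`es, Q. Menet, A. Peris and Y. Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. 366 (2016), 545--572.

\bibitem{BS} P. S. Bourdon and J. H. Shapiro, \emph{Hypercyclic operators that commute with the Bergman backward shift}, Trans. Amer. Math. Soc. 352 (2000), 5293--5316.

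\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The Cauchy Transform}, Math. Surveys Monogr. 125, Amer. Math. Soc., 2006.

\bibitem{CP} G. Costakis and I. Parissis, \emph{Szemer\'edi's theorem, frequent hypercyclicity and multiple recurrence}, Math. Scand. 110 (2012), 251--272.

\bibitem{Fl} E. Flytzanis, \emph{Unimodular eigenvalues and linear chaos in Hilbert spaces}, Geom. Funct. Anal. 5 (1995), 1--13.

\bibitem{GS} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. 98 (1991), 229--269.

\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. 269 (2021).

\bibitem{Me} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. 369 (2017), 4977--4994.

\bibitem{Pu} Y. Puig, \emph{Linear dynamics and recurrence properties defined via essential idempotents of $\beta\N$}, Ergodic Theory Dynam. Systems 38 (2018), 285--300.

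\bibitem{Sh} J. H. Shapiro, \emph{Composition Operators and Classical Function Theory}, Springer, 1993.

\end{thebibliography}

\end{document}
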